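\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathbb O}
\newcommand{\V}{\mathbb V}
\newcommand{\aH}{\mathfrak H}
\newcommand{\aA}{\mathfrak A}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\txi}{\tilde\xi}
\newcommand{\tr}{\operatorname{tr}}
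\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Simple modules of spin affine Hecke algebras]
{Spin affine Hecke algebras of types $B$ and $D$: Grothendieck groups and simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational Grothendieck groups of the degenerate affine Hecke-Clifford algebras and spin affine Hecke algebras of type $B$, in every characteristic $p\neq2$ and for all parameters $u\neq0$ and $v$. Their direct sum is a module over a Kac-Moody nilradical, coinduced from the subalgebra of even height, and its fiber is the sum of the Grothendieck groups of the symmetric groups in characteristic $p$. This gives a basis of standard modules and a formula for the number of simple modules with each central character. We also count the simple modules in type $D$ up to the diagram involution, and prove a modular branching rule at all nonzero eigenvalues.
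\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Nazarov's degenerate affine Hecke-Clifford algebra \cite{Naz} is a basic tool in the study of spin representations of the symmetric groups. Its representation theory is governed by a Kac-Moody algebra. Brundan and Kleshchev \cite{BK} identified the sum of its Grothendieck groups of integral modules with the graded dual of $U(\n)$, where $\n$ is the positive part of a Kac-Moody algebra, of type $A^{(2)}_{p-1}$ in characteristic $p>0$. In particular they counted the simple modules with each central character. The theory extends to arbitrary central characters through the quiver Hecke superalgebras of Kang, Kashiwara and Tsuchioka \cite{KKT} (cf. \cite{HW}).

Khongsap and Wang \cite{KW} constructed affine Hecke-Clifford algebras of types $B$ and $D$, together with Morita super-equivalent spin affine Hecke algebras. They asked for the classification of the simple modules and for a representation theory of these algebras. For the usual affine Hecke algebras of type $B$, a Lie-theoretic description of the Grothendieck groups was proposed by Enomoto and Kashiwara \cite{EK} and established by Varagnolo and Vasserot \cite{VV}. In the spin case, the closest works known to us are those of Reeks \cite{Re} on cocenters and of Chan \cite{Ch} on Dirac cohomology, both over $\mathbb C$.

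\subsection{}
Our aim is to prove the type $B$ counterpart of the theorem of Brundan and Kleshchev. The ground field $k$ is algebraically closed of characteristic $p\ne2$, and $p=0$ is allowed. The parameters $u\neq0$ and $v$ are arbitrary, as are the central characters. The answer has a different shape from those in \cite{BK} and \cite{EK}. It involves a symmetric pair, and the modular representations of the \emph{ordinary} symmetric groups.

\subsection{}
Here is a more precise account. Let $\aH_n$ be the affine Hecke-Clifford algebra of type $B_n$, and let $G=\bigoplus_nG_n$ be the sum of the rational Grothendieck groups of finite-dimensional supermodules. Restriction from $\aH_n$ to $\aH_{n-1}$, split according to the eigenvalue $i\in k$ of $x_1^2$, defines operators $e_i$ on $G$. Let $\n$ be the Kac-Moody nilradical of the type $A$ theory, with simple roots $\al_i$ $(i\in k)$. Let $\kk\subset\n$ be the sum of the root spaces of even height. The ratio $v/u$ determines an action of $\kk$ on the sum $\F$ of the rational Grothendieck groups of the group algebras $kS_m$, $m\geq0$.

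Our main result, Theorem~\ref{th:main}, is an explicit isomorphism of $\n$-modules
$$
G\stackrel{\simeq}{\longrightarrow}\Hom_{U(\kk)}(U(\n),\F).
$$
A central character can be recorded as a sum $\nu$ of simple roots. The theorem implies that the number $N_\nu$ of simple modules with this central character is given by
\begin{equation}\label{eq:count}
\sum_\nu N_\nu e^\nu=\Big(\sum_{\mu\ p\text{-regular}}e^{\wt\mu}\Big)
\prod_{\hgt\al\ \mathrm{odd}}(1-e^\al)^{-\dim\n_\al}.
\end{equation}
Here $\mu$ runs over partitions, and $\wt\mu$ is the sum of $2|\mu|$ simple roots defined in (\ref{eq:wt}). For $p>0$ and a generic string of eigenvalues, these numbers are the weight multiplicities of an admissible $\widehat{\mathfrak{sl}}_p$-module of level $-p/2$ (Example~\ref{ex:adm}).

We deduce a formula, involving the Mullineux involution, for the number of simple modules of type $D$ up to the diagram involution (Theorem~\ref{th:D}). We also prove a modular branching rule at every eigenvalue $i\ne0$ (Theorem~\ref{th:branch}). It parametrizes the individual simple $\aH_n$-modules on which the polynomial generators are invertible.

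\subsection{}
The crystal argument of \cite{BK} cannot give the main theorem, because the branching rule on which it rests fails in type $B$ at the eigenvalue $0$. We argue with traces instead. We first construct $\aH_n$-modules from modules over the queer Lie superalgebra. This extends the type $A$ action of Hill, Kujawa and Sussan \cite{HKS}; the idea of obtaining a type $B$ relation on the semi-invariants of a symmetric subalgebra comes from Etingof, Freund and Ma \cite{EFM}. Next we show that the resulting standard modules separate the even cocenter over a valuation ring. Here we follow the strategy of Ciubotaru and He \cite{CH}, which Reeks \cite{Re} adapted to Hecke-Clifford algebras. Lifting idempotents then shows that the standard modules span $G$. This use of a free cocenter goes back to Geck and Rouquier \cite{GR}.

Some questions are left open. We do not compute the characters of the simple modules, we do not describe the branching at the eigenvalue $0$, and we do not decide which simple modules of type $D$ are fixed by the diagram involution.

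\subsection{}
Section~\ref{sec:alg} recalls the algebras and the two facts that we need from type $A$. The standard modules are constructed in Section~\ref{sec:std}, and they are shown to span $G$ in Section~\ref{sec:cocenter}. Section~\ref{sec:main} contains the main theorem and the counting formulas in types $B$ and $D$. The branching rule is proved in Section~\ref{sec:branch}.

\section{Affine Hecke-Clifford algebras and their modules}\label{sec:alg}

\subsection{The algebra $\aH_n$ of type $B_n$}
Let $W_n$ be the group of signed permutations of $1,\dots,n$. We write $\tau_j$ for the sign change at $j$, and set $s_j=(j,j+1)$ for $j<n$ and $s_n=\tau_n$.

\begin{definition}\cite{KW}
Let $R$ be a commutative ring containing $\frac12$, and let $\xi\in R$. The superalgebra $\aH_n$ over $R$ is generated by the group $W_n$ and commuting elements $x_1,\dots,x_n$, all even, and by odd elements $c_1,\dots,c_n$. The group $W_n$ conjugates the $c_j$ by signed permutations, and
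\begin{gather*}
c_j^2=1,\quad x_jc_j=-c_jx_j,\quad c_jc_l=-c_lc_j,\quad x_jc_l=c_lx_j\quad(j\neq l),\\
x_{j+1}s_j-s_jx_j=1+c_jc_{j+1}\quad(j<n),\qquad s_nx_n+x_ns_n=2\xi,\\
s_jx_l=x_ls_j\quad(l\neq j,j+1).
\end{gather*}
\end{definition}

For $u\neq0$, rescaling the $x_j$ identifies the algebra $\aH^{\mathfrak c}_{B_n}(u,v)$ of \cite{KW} with $\aH_n$, where
$$
\xi=-v/(\sqrt2\,u).
$$
By \cite[Theorem 4.4]{KW}, the affine Hecke-Clifford algebras are tensor products of Clifford algebras with the spin affine Hecke algebras. Hence our results on Grothendieck groups and simple modules apply to both.

The elements $x^\al c^\epsilon w$ form a PBW basis of $\aH_n$ \cite[Theorem 3.11]{KW}. Since this holds for all complex $\xi$, it holds over $\Z[\frac12][\xi]$, and so over any $R$. The algebra $\aH_n$ is finite over its central subalgebra $Z=R[x_1^2,\dots,x_n^2]^{S_n}$. If $\mathcal C_n$ is the subalgebra generated by the $c_j$ and $<$ is the Bruhat order, then
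\begin{equation}\label{eq:tri}
x_jw-w\cdot w^{-1}(x_j)\in\sum_{w'<w}w'\,\mathcal C_n\qquad(w\in W_n).
\end{equation}

Let $\aA_n\subset\aH_n$ be the subalgebra of type $A$, generated by $S_n$ and all $x_j,c_j$. We embed $\aA_\ell\otimes\aH_{n-\ell}$ in $\aH_n$, with $\aA_\ell$ on the first $\ell$ letters. The module induced from an outer tensor product $S\boxtimes M$ is denoted by $S\times M$.

\subsection{The Grothendieck group for $\aH_n$}
Unless stated otherwise, $R=k$. A module means a finite-dimensional supermodule, and simple modules are counted up to isomorphism and the parity change $\Pi$. Let $G_n$ be the Grothendieck group of $\aH_n$-modules, with the relations $[\Pi M]=[M]$ and with coefficients in $\Q$. Put $\aH_0=k$ and $G=\bigoplus_{n\ge0}G_n$.

Let $Q_+=\bigoplus_{i\in k}\Z_{\geq0}\al_i$. If $Z$ acts on a simple module by evaluation at $(x_1^2,\dots,x_n^2)=(i_1,\dots,i_n)$, we say that the module has \emph{weight} $\al_{i_1}+\dots+\al_{i_n}$. Then $G=\bigoplus_{\nu\in Q_+}G_\nu$, and $N_\nu=\dim G_\nu$ is finite.

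Let $L_1,\dots,L_s$ be distinct simple modules. The image of $\aH_n$ in $\prod_j\operatorname{End}(L_j)$ is a product of simple superalgebras. So it contains even idempotents $\pi_j$ with
\begin{equation}\label{eq:idem}
\dim\pi_jL_j\in\{1,2\},\qquad \pi_jL_l=0\quad(l\neq j).
\end{equation}

For $i\in k$, let $\Delta_iM$ be the generalized $i$-eigenspace of $x_1^2$ on $M$. It is a module over $\aA_1\otimes\aH_{n-1}$. We forget the action of $\aA_1$ and define
$$
e_i:G_n\longrightarrow G_{n-1},\qquad e_i[M]=\tfrac12[\Delta_iM],
$$
with $e_i=0$ on $G_0$. Throughout the paper we write $q(a)=a(a+1)$.

\subsection{Two results in type $A$}
The formal character of an $\aA_m$-module records the dimensions of the simultaneous generalized eigenspaces of $x_1^2,\dots,x_m^2$.

\begin{proposition}\label{prop:A}
\begin{enumerate}
\item The formal characters of the simple $\aA_m$-modules are linearly independent.
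\item Let $i\neq0$, and let $Y$ be a simple $\aA_m$-module on which all $x_j^2-i$ are nilpotent. Then the kernel of $x_1^2-i$ on $Y$ has dimension $\frac1m\dim Y$.
\end{enumerate}
\end{proposition}

For eigenvalues in $q(\Z)$, see \cite{BK} and \cite[Part II]{Kle}. For arbitrary eigenvalues, \cite[\S\S3, 5]{KKT} identifies the completions of $\aA_m$ with completed quiver Hecke superalgebras, up to Clifford factors. For these algebras (1) is known by \cite{KL, HW}. In (2) the relevant algebra is the nilHecke algebra. Its simple module is the coinvariant algebra of $S_m$, which is free over the subalgebra $k[y_1]/(y_1^m)$ generated by the first variable.

\section{Standard modules}\label{sec:std}

\subsection{A Schur-Weyl functor}
Fix a complete discrete valuation ring $\OO$ of characteristic $0$ with residue field $k$. One may take a power series ring if $p=0$, and the ring of Witt vectors if $p>0$. Fix a lift $\txi\in\OO$ of $\xi$ with $2\txi\notin\Z$, and let $\eta=\sqrt{-1}\in\OO$. Let $K$ be an algebraic closure of the fraction field of $\OO$. Over $\OO$ and $K$, the algebra $\aH_n$ is always taken with parameter $\txi$.

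Let $U=K^{1|1}$, let $\tau$ be its parity operator, and let $\bar c$ interchange its two basis vectors. Put $c=-\eta\bar c\tau$. Then $c$ and $\bar c$ are anticommuting odd involutions, and $\tau=\eta\bar cc$. If $s$ is the super flip of $U\otimes U$, a check on the four basis vectors gives
\begin{equation}\label{eq:flip}
(1+c_1c_2)s=\tau_2-\eta\bar c_1c_2.
\end{equation}

The queer Lie superalgebra $\qq_N$ has even basis elements $g_{ab}$, which span $\mathfrak{gl}_N$, and odd basis elements $\bar g_{ab}$, for $1\le a,b\le N$. On the natural module $\V=K^N\otimes U$ they act as $E_{ab}\otimes1$ and $E_{ab}\otimes\bar c$, where $E_{ab}$ is a matrix unit. The operator $c$ supercommutes with this action.

Let $M$ be a $\qq_N$-module, and number the factors of $M\otimes\V^{\otimes n}$ by $0,\dots,n$. Let $S_n$ act by super permutations, and let $c_j,\tau_j$ act as $c,\tau$ in the factor $j$. Using superscripts to indicate factors, put
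$$
\Omega_{hj}=\sum_{a,b}\big(g_{ab}^{(h)}\tau_j-\eta\,\bar g_{ab}^{(h)}c_j\big)g_{ba}^{(j)}\quad(h<j),\qquad x_j=\sum_{h=0}^{j-1}\Omega_{hj}.
$$

\begin{proposition}\label{prop:SW}
These operators define an action of $\aA_n$ on $M\otimes\V^{\otimes n}$ which supercommutes with $\qq_N$. They define an action of $\aH_n$ on
$$
F_n(M)=\{m\in M\otimes\V^{\otimes n}\mid g_{ab}m=\delta_{ab}(\txi+N)m\text{ for all }a,b\}.
$$
As $\aH_{n-1}$-modules, $F_n(M)=F_{n-1}(M\otimes\V)$.
\end{proposition}

\begin{proof}
The first assertion is due to \cite{HKS}; we check it in our conventions. The odd Casimir tensor $\Theta=\sum(g_{ab}\otimes\bar g_{ba}-\bar g_{ab}\otimes g_{ba})$ is $\qq_N$-invariant, and $\Omega_{hj}=\eta\,\Theta^{(h,j)}c_j$. So $x_j$ anticommutes with $c_j$ and commutes with the other $c_l$. It also commutes with the diagonal action of $\qq_N$ on the factors $0,\dots,j$, and hence with $x_l$ for $l>j$. By (\ref{eq:flip}),
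$$
x_{j+1}-s_jx_js_j=\Omega_{j,j+1}=(1+c_jc_{j+1})s_j.
$$
The other relations of $\aA_n$ are clear.

All the operators commute with $\mathfrak{gl}_N$, so they preserve $F_n(M)$. The operator $\tau_n$ commutes with $x_j$ for $j<n$. On $F_n(M)$ we have
$$
\tau_nx_n+x_n\tau_n=2\sum_{a,b}g_{ba}^{(n)}\sum_{h<n}g_{ab}^{(h)}
=2\sum_{a,b}g_{ba}^{(n)}\big(\delta_{ab}(\txi+N)-g_{ab}^{(n)}\big)=2\txi.
$$
The last assertion is immediate from the formulas.
\end{proof}

\subsection{The segment modules}
Take $N=1$. The action of $\aA_\ell$ above makes sense over any ring $R$ containing $\frac12$ and $\eta$. For $a\in R$, apply it to the $\qq_1$-module $M_a=R[\bar g]/(\bar g^2-a)$, on which $g$ acts as $a$. We get the \emph{segment module}
$$
S(a,\ell)=M_a\otimes U^{\otimes\ell}.
$$
Here $x_j=(a+j-1)\tau_j-\eta(\bar g+\bar c_1+\dots+\bar c_{j-1})c_j$, so that
\begin{equation}\label{eq:seg}
x_j^2=q(a+j-1).
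\end{equation}
For $a\in k$ and $\ell\geq0$, define an operator on $G$ by
$$
I_{a,\ell}[M]=\tfrac12[S(a,\ell)\times M].
$$
Note that $I_{a,0}$ is the identity.

\begin{lemma}\label{lem:mackey}
For $\ell\geq1$ we have
$$
e_iI_{a,\ell}=I_{a,\ell}\,e_i+\delta_{i,q(a)}I_{a+1,\ell-1}+\delta_{i,q(a+\ell-1)}I_{a,\ell-1}.
$$
If $S$ is an $\aA_1$-module, then the restriction of $S\times M$ to $\aA_1\otimes\aH_{n-1}$ has a quotient evenly isomorphic to $S'\boxtimes M$, where $S'$ is the twist of $S$ by $x_1\mapsto-x_1$, $c_1\mapsto-c_1$.
\end{lemma}

\begin{proof}
The double cosets $W_{n-1}\backslash W_n/(S_\ell\times W_{n-\ell})$ correspond to the orbits of $S_\ell\times W_{n-\ell}$ on the signed letters. Their shortest representatives are
$$
1,\qquad s_1\cdots s_\ell,\qquad s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_\ell,
$$
the second being absent if $\ell=n$. They send $1$, $\ell+1$ and $-\ell$, respectively, to $1$. By the PBW theorem and (\ref{eq:tri}), they define a bimodule filtration of $\aH_n$, as in the Mackey theorem of \cite[\S2]{BK}. In the section attached to $w$ we have $x_jw=w\cdot w^{-1}(x_j)$. So the corresponding section of $S\times M$ is obtained from $S\boxtimes M$ by moving the signed letter $w^{-1}(1)$ to the first place and inducing on the remaining letters. For $\ell=1$ the last section is $S'\boxtimes M$.

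By (\ref{eq:seg}) and Proposition~\ref{prop:A}(1), the restrictions of $S(a,\ell)$ to the last and to the first $\ell-1$ letters have classes $2[S(a+1,\ell-1)]$ and $2[S(a,\ell-1)]$. The three sections therefore give the three terms of the formula.
\end{proof}

\subsection{The modules $D_\mu$}
Let $P_N$ be the set of $\la\in(\txi+\Z)^N$ with $\la_1>\dots>\la_N$. These weights are typical, because $2\txi\notin\Z$. We recall the relevant results of Penkov \cite{Pe} and Sergeev (cf. \cite[Chapter 2]{CW}). The finite-dimensional simple $\qq_N$-modules with weights in $(\txi+\Z)^N$ are the highest weight modules $L(\la)$ with $\la\in P_N$. They have distinct central characters, and
\begin{equation}\label{eq:penkov}
\ch L(\la)=2^{\lceil N/2\rceil}A_\la A_{2\varrho}/A_\varrho^2.
\end{equation}
Here $A_\la=\det(t_a^{\la_b})$ and $\varrho=(N-1,\dots,1,0)$.

For a partition $\mu$ with at most $N$ parts, let $\la^\mu\in P_N$ have the entries
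$$
\txi+1+2(j-1-\mu_j),\qquad 1\le j\le N,
$$
listed in decreasing order. For $\la\in P_N$, put $n=\sum_j(\la^\emptyset_j-\la_j)$ and $D(\la)=F_n(L(\la))$. We set $D(\la)=0$ if $n<0$ or if $\la$ is not strictly decreasing. Then $D_\mu=D(\la^\mu)$ is a module over $\aH_{2|\mu|}$.

For a partition $\kappa$ with $l(\kappa)$ parts, let $w_\kappa\in W_{2|\kappa|}$ be a product of negative cycles of lengths $2\kappa_1,2\kappa_2,\dots$. Let $\chi^\mu$ be the irreducible character of $S_{|\mu|}$ labeled by $\mu$, and let $\mathbf 1_j\in\Z^N$ be the $j$th unit vector.

\begin{proposition}\label{prop:D}
Let $\la\in P_N$, and let $n\geq0$ be as above.
\begin{enumerate}
\item If $n>0$, then $D(\la)$ is the direct sum of the eigenspaces of $x_1^2$ for the distinct values $q(\la_j)$. As an $\aH_{n-1}$-module, the eigenspace for $q(\la_j)$ has class $2[D(\la+\mathbf 1_j)]$.
\item If $n=2|\kappa|$, then $\tr(w_\kappa,D(\la))=2^{\lceil N/2\rceil+l(\kappa)}\chi^\mu(\kappa)$ for $\la=\la^\mu$. The trace is zero if $\la$ is not of this form.
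\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (\ref{eq:penkov}) and the separation of central characters, we have $L(\la)\otimes\V=\bigoplus_jM_j$ with $[M_j]=2[L(\la+\mathbf 1_j)]$, where $M_j=0$ if $\la+\mathbf 1_j\notin P_N$. The functor $F_{n-1}$ is exact on finite-dimensional weight modules. So it suffices to prove that $x_1^2=q(\la_j)$ on $M_j$ (compare \cite{HKS, BD}). As $M_j$ is generated by its highest weight space, we check this on a highest weight vector $m\neq0$.

Let $m_a\in L(\la)\otimes U$ be the component of $m$ along the $a$th basis vector of $K^N$. The last nonzero component is killed by the raising operators. Comparing weights, we see that it is $m_j$. For $a<j$, the equations $g_{aj}m=\bar g_{aj}m=0$ give $g_{aj}m_a=-m_j$ and $\bar g_{aj}m_a=-\bar cm_j$. Hence
$$
(g_{aj}\tau-\eta\bar g_{aj}c)m_a=-\tau m_j-\eta c\bar c\,m_j=0.
$$
It follows that $(x_1m)_j=(\la_j\tau-\eta\bar g_{jj}c)m_j$. The operator on the right has square $\la_j^2+\la_j$. Since $m\mapsto m_j$ is injective on the highest weight space, (1) is proved.

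(2) Let $\mathsf p_r$ be the $r$th power sum in $t_1,\dots,t_N$, and put $\mathsf p_{2\kappa}=\prod_h\mathsf p_{2\kappa_h}$. A negative $r$-cycle times $\operatorname{diag}(t_1,\dots,t_N)$ has trace $(1+(-1)^r)\mathsf p_r$ on $\V^{\otimes r}$. So the required trace is $2^{l(\kappa)}$ times the multiplicity of $\det^{\txi+N}$ in $\mathsf p_{2\kappa}\ch L(\la)$. This multiplicity is the constant term of
$$
\tfrac1{N!}\,\mathsf p_{2\kappa}\ch L(\la)\,A_\varrho\bar A_\varrho\,{\det}^{-\txi-N},
$$
where the bar inverts the variables. We have $\bar A_\varrho/A_\varrho=\det^{N-1}\bar A_{2\varrho}/A_{2\varrho}$ and $\la^\emptyset=2\varrho+(\txi+1,\dots,\txi+1)$. By (\ref{eq:penkov}), the multiplicity is therefore $2^{\lceil N/2\rceil}$ times the coefficient of $A_{\la^\emptyset}$ in $\mathsf p_{2\kappa}A_\la$.

Multiplication by $\mathsf p_{2r}$ raises one entry of $\la$ by $2r$. So the coefficient vanishes unless every entry of $\la$ has the form $\txi+1+2b$ with an integer $b<N$, that is, unless $\la=\la^\mu$ for some $\mu$. In that case the contributing moves are the removals of rim hooks from $\mu$, with their usual signs. The Murnaghan-Nakayama rule gives the coefficient $\chi^\mu(\kappa)$.
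\end{proof}

For $n=0$, part (2) says that $D(\la)=0$ unless $\la=\la^\emptyset$. By (1), every simultaneous eigenvalue of $x_1^2,\dots,x_n^2$ on $D(\la)$ is then a rearrangement of the list
\begin{equation}\label{eq:list}
q(b),\qquad b\in\txi+\Z,\quad\la_j\le b<\la_j^\emptyset,\quad 1\le j\le N.
\end{equation}
In particular the $x_j$ act by operators integral over $\OO$. After a finite extension of $\OO$, which does not change $k$, the module $D(\la)$ thus has a stable lattice. The class $[\bar D(\la)]\in G$ of its reduction is independent of the lattice. By (\ref{eq:list}), the class $[\bar D_\mu]$ has weight
\begin{equation}\label{eq:wt}
\wt\mu=\sum_{(r,s)\in\mu}\big(\al_{q(\xi+2r-2s-1)}+\al_{q(\xi+2r-2s)}\big),
\end{equation}
where $(r,s)$ is the box in row $r$ and column $s$.

\begin{definition}
Fix $n$, and fix $N>n$. The \emph{standard modules} for $\aH_n$ are
$$
S(a_1,\ell_1)\times\dots\times S(a_r,\ell_r)\times\bar D_\mu,
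$$
where $r\geq0$, $a_h\in k$, all $\ell_h$ are odd, and $\sum_h\ell_h+2|\mu|=n$.
\end{definition}

\section{The even cocenter and the standard modules}\label{sec:cocenter}

\subsection{A spanning set for the even cocenter}
Let $C$ be the even part of $\aH_n/[\aH_n,\aH_n]$, where the bracket is the ordinary commutator. It is a finitely generated $Z$-module.

Let $\mathbf m=\{(\ell_1,d_1),\dots,(\ell_r,d_r)\}$ be a multiset with all $\ell_h$ odd and all $d_h\ge0$, listed in a fixed order. Let $\kappa$ be a partition with $\sum_h\ell_h+2|\kappa|=n$. Divide the first $\sum_h\ell_h$ letters into intervals of lengths $\ell_h$. Let $\gamma_h\in S_n$ be a cycle on the $h$th interval, and let $j_h$ be the first letter of this interval. With $w_\kappa$ placed on the remaining letters, put
$$
X_{\mathbf m,\kappa}=x_{j_1}^{2d_1}\cdots x_{j_r}^{2d_r}\,\gamma_1\cdots\gamma_r\,w_\kappa.
$$

\begin{lemma}\label{lem:span}
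Over any ring $R$ containing $\frac12$, the elements $X_{\mathbf m,\kappa}$ span $C$.
\end{lemma}

\begin{proof}
Filter $\aH_n$ by the degree in the $x_j$. By induction on the degree, it suffices to prove the statement for the associated graded algebra. Its even part is spanned by the elements $fg$, where $f$ is a monomial in the $x_j$, and $g$ is an even element of the group $\Gamma$ generated by $W_n$ and the $\pm c_j$. This group acts on the $x_j$ by signed permutations.

We have $\Gamma/\{\pm1\}=(\Z/2)^2\wr S_n$. So after conjugation we may assume that $g=\pm\prod_Bg_B$, where the sets $B$ partition the letters and $g_B=h_B\gamma_B$. Here $\gamma_B\in S_n$ is a cycle on $B$, and $h_B$ is one of $1,\tau_j,c_j,c_j\tau_j$ for a chosen letter $j=j_B\in B$.

Commutators with $x_j$ give $(x_j-g(x_j))fg\equiv0$. Hence we may assume that $f=\prod_Bx_{j_B}^{m_B}$. We may also assume that $m_B=0$ when $h_B=\tau_j$, since in that case the same relations identify $x_j$ with $-x_j$.

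Suppose that some $g_B$ is odd. Then the product of the other factors is odd too, so $g_B$ anticommutes with $g$. It fixes $f$ modulo the relations just mentioned. Conjugating by $g_B$, we get $fg\equiv-fg$, so $fg\equiv0$.

We are left with the case where every $h_B$ is $1$ or $\tau_j$. Put $\tau_B=\prod_{j\in B}\tau_j$ and $c_B=\prod_{j\in B}c_j$. If $h_B=1$, then conjugation by $\tau_B$ and by $c_B$ multiplies $fg$ by $(-1)^{m_B}$ and by $(-1)^{m_B+|B|-1}$, respectively. So $fg\equiv0$ unless $m_B$ is even and $|B|$ is odd. If $h_B=\tau_j$, then conjugation by $c_B$ multiplies $fg$ by $(-1)^{|B|}$. So $fg\equiv0$ unless $|B|$ is even. The remaining elements are conjugate under $W_n$ to the $\pm X_{\mathbf m,\kappa}$.
\end{proof}

\begin{remark}
Reductions of this kind over $\mathbb C$ are made in \cite{Re}. The arXiv version of that paper also discards, in type $B$, the classes with $l(\kappa)$ odd. Proposition~\ref{prop:D}(2) shows that these have to be kept.
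\end{remark}

\subsection{The trace map}
Extend $\OO$ so that the semisimplification of each $D_\mu$ with $2|\mu|\le n$ has a stable lattice $D_{\mu,\OO}$. For odd $\ell_1,\dots,\ell_r$ with $\sum_h\ell_h+2|\mu|=n$, form the induced module
$$
\mathbf{St}(\ell,\mu)=S(a_1,\ell_1)\times\dots\times S(a_r,\ell_r)\times D_{\mu,\OO}
$$
over the polynomial ring $B_{\ell,\mu}=\OO[a_1,\dots,a_r]$. It is free of finite rank. Its fibers at the maximal ideals have the same classes as the standard modules. By (\ref{eq:seg}) and (\ref{eq:list}), $Z$ acts on it by scalars, and this makes $B_{\ell,\mu}$ a finite $Z$-algebra. Taking traces, we get a $Z$-linear map
$$
T:C\longrightarrow\bigoplus_{\ell,\mu}B_{\ell,\mu}
$$
on the even cocenter over $\OO$.

\begin{proposition}\label{prop:density}
The map $T$ is injective, and the $X_{\mathbf m,\kappa}$ form an $\OO$-basis of $C$.
\end{proposition}

\begin{proof}
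By Lemma~\ref{lem:span}, it suffices to show that the $T(X_{\mathbf m,\kappa})$ are linearly independent. We compute their leading terms.

Let $W'=S_{\ell_1}\times\dots\times S_{\ell_r}\times W_{2|\mu|}$, and let $Y$ be the inducing module. Then $\mathbf{St}(\ell,\mu)=\bigoplus_{y\in W_n/W'}y\otimes Y$. The group $W_n$ and the $c_j$ act by constant matrices, and each $x_j$ acts by a matrix of degree at most $1$ in the $a_h$. By (\ref{eq:tri}) and (\ref{eq:seg}), the quadratic part of $x_j^2$ is a scalar on each $y\otimes Y$. We denote it by $a(y,j)^2$. Here $a(y,j)=a_h$ if $\pm y^{-1}(j)$ lies in the $h$th segment, and $a(y,j)=0$ otherwise.

Now let $X=\prod_hx_{j_h}^{2d_h}\,w$ be any of the spanning elements, and put $d=\sum_hd_h$. Its trace on $\mathbf{St}(\ell,\mu)$ has degree at most $2d$, and the component of degree $2d$ is
\begin{equation}\label{eq:top}
\sum_{y\in W_n/W',\ y^{-1}wy\in W'}\tr(y^{-1}wy,Y)\prod_ha(y,j_h)^{2d_h}.
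\end{equation}

Suppose that there is a nontrivial linear relation among the $T(X_{\mathbf m,\kappa})$. Among its terms, first maximize $d$, then the total length of the positive cycles of $w$, and then their number. Let $\ell=(\ell_1,\dots,\ell_r)$ be the lengths of the positive cycles in such a term. Evaluate the relation on $\mathbf{St}(\ell,\mu)$, and take the component of degree $2d$.

A term contributes only if its $w$ is conjugate into $W'$. This requires some of its positive cycles to fill the groups $S_{\ell_h}$ exactly. By maximality, its positive cycles then have precisely the lengths $\ell_1,\dots,\ell_r$. For such a term, a coset $y$ in (\ref{eq:top}) amounts to a length-preserving bijection $\beta$ from the positive cycles to the segments, together with a sign for each cycle. An $\ell_h$-cycle has trace $4$ on $S(a_h,\ell_h)$. So by Proposition~\ref{prop:D}(2), the expression (\ref{eq:top}) equals
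$$
8^r\,2^{\lceil N/2\rceil+l(\kappa)}\,\chi^\mu(\kappa)\sum_\beta\prod_ha_{\beta(h)}^{2d_h}.
$$
The sums over $\beta$ are linearly independent for distinct $\mathbf m$, since $\OO$ has characteristic $0$. The matrix $(\chi^\mu(\kappa))$ is invertible over $\Q$. Letting $\mu$ vary, we find that the coefficient of the chosen term is zero. This is a contradiction.
\end{proof}

\subsection{Spanning by standard modules}

\begin{theorem}\label{th:span}
The classes of the standard modules span $G_n$.
\end{theorem}

\begin{proof}
Fix a weight $\nu$ of height $n$, with simple modules $L_1,\dots,L_s$. We work over $\OO$, and a hat denotes the tensor product with the completion $\hat Z$ of $Z$ at the maximal ideal given by $\nu$. The algebra $\hat\aH_n$ is finite over the complete local ring $\hat Z$, and its even cocenter is $\hat C$. The idempotents (\ref{eq:idem}) lift to even idempotents $\pi_j\in\hat\aH_n$.

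Suppose that a nonzero linear form $f$ on $G_\nu$ kills all standard modules of weight $\nu$. After rescaling, we have
$$
f[M]=\sum_jm_j\dim\pi_jM
$$
for some integers $m_j$ with greatest common divisor $1$. Put $\pi=\sum_jm_j\pi_j\in\hat C$.

The ring $\hat B_{\ell,\mu}$ is a finite product of local rings with residue field $k$. Over each of them, the image of $\pi_j$ on $\mathbf{St}(\ell,\mu)$ is free. Its rank is $\dim\pi_jM$, where $M$ is the fiber at the maximal ideal. So the trace of $\pi$ is the integer $f[M]$, which is zero because $[M]$ is the class of a standard module of weight $\nu$. Thus $\hat T(\pi)=0$.

Since $\hat Z$ is flat over $Z$, Proposition~\ref{prop:density} implies that $\hat T$ is injective. Hence $\pi=0$ in $\hat C$. Taking the trace on $L_j$ gives $m_j\dim\pi_jL_j=0$ in $k$. As $p\neq2$, all $m_j$ vanish in $k$. This contradicts their choice.
\end{proof}

\subsection{The map $\varphi$}
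Let $\F_m$ be the rational Grothendieck group of $kS_m$-modules, and put $\F=\bigoplus_m\F_m$. Brauer characters identify $\F_m$ with the space of $\Q$-valued functions on the partitions $\kappa$ of $m$ with no part divisible by $p$. (For $p=0$ we use ordinary characters, and all conditions involving $p$ are empty.) The class of the Specht module $S^\mu$ is the restriction of $\chi^\mu$, and the $[S^\mu]$ with $\mu$ $p$-regular form a basis.

For such $\kappa$, the order of $w_\kappa$ is prime to $p$. Let $\operatorname{Br}_M$ be the Brauer character of the restriction of $M$ to $W_n$; it takes integer values. Define $\varphi:G\to\F$ to be zero on $G_n$ for odd $n$, and on $G_{2m}$ by
$$
\varphi[M]\in\F_m,\qquad \varphi[M](\kappa)=2^{-l(\kappa)}\operatorname{Br}_M(w_\kappa).
$$
The element $w_\kappa$ has no positive cycles, so it is not conjugate into $S_\ell\times W_{n-\ell}$ for $\ell\geq1$. Therefore
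\begin{equation}\label{eq:phiI}
\varphi\circ I_{a,\ell}=0\qquad(\ell\geq1).
\end{equation}

\begin{lemma}\label{lem:detect}
If $g\in G_n$ satisfies $\varphi(g)=0$ and $e_ig=0$ for all $i$, then $g=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $g=\sum_jm_j[L_j]$, where the integers $m_j$ have greatest common divisor $1$. Let $r\geq1$. The restriction of $g$ to $\aA_r\otimes\aH_{n-r}$ lies in the tensor product of the two rational Grothendieck groups. Applying the formal character to the first factor gives the elements $2^re_{i_r}\cdots e_{i_1}g$, which vanish. By Proposition~\ref{prop:A}(1), the restriction is zero. So the $k$-valued trace of $g$ vanishes on every $X_{\mathbf m,\kappa}$ with $\mathbf m\neq\emptyset$.

The $k$-valued trace of $g$ on $w_\kappa$ is the reduction of its Brauer character at the $p$-regular part of $w_\kappa$. Since $p\neq2$, this part is again a product of negative cycles of even lengths. So this trace vanishes as well, because $\varphi(g)=0$. By Lemma~\ref{lem:span}, the trace of $g$ vanishes on all even elements of $\aH_n$. By (\ref{eq:idem}), all $m_j$ vanish in $k$, a contradiction.
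\end{proof}

\section{The Grothendieck group as a coinduced module}\label{sec:main}

\subsection{The Lie algebra $\n$}
Consider the free $\Q[z^{\pm1}]$-module with basis $\mathsf b_a$, $a\in k$. For $i\in k$, define a matrix $E_i$ by
$$
E_i\mathsf b_a=\delta_{i,q(a)}\,z\,\mathsf b_{a+1}.
$$
Let $\n$ be the Lie algebra over $\Q$ generated by the $E_i$. Its elements have finitely many nonzero entries. An element $y$ of height $\ell$, that is, of degree $\ell$ in the generators, has the form
$$
y\mathsf b_a=y_az^\ell\mathsf b_{a+\ell},\qquad y_a\in\Q.
$$
Give $E_i$ the degree $\al_i$. Only monomials of degree $\al_{q(a)}+\dots+\al_{q(a+\ell-1)}$ contribute to the entry $y_a$. So $\n$ is $Q_+$-graded. We write
$$
\n=\kk\oplus\pp,
$$
where $\kk$ and $\pp$ are spanned by the elements of even and of odd height.

The sets $q(a+\Z)$ partition $k$, and $\n$ is the direct sum of the subalgebras generated by the corresponding $E_i$. These are the usual matrix realizations of the positive parts of the following Kac-Moody algebras (cf. \cite[Chapters 7, 8]{Kac}).

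\medskip
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Coset of $a$ & $p=0$ & $p>0$\\ \hline
$2a\notin\Z1_k$ & $A_\infty$ & $A^{(1)}_{p-1}$\\ \hline
$a\in\Z1_k$ & $B_\infty$ & $A^{(2)}_{p-1}$\\ \hline
$a\in\frac12+\Z1_k$ & $C_\infty$ & (the preceding case)\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{The $\kk$-module $\F$}
Let $\kk$ act on the space with basis $\mathsf f_b$, $b\in\Z$, by
\begin{equation}\label{eq:fock}
y\,\mathsf f_b=y_{\xi+1+2b}\,\mathsf f_{b+r}\qquad(y\text{ of height }2r).
\end{equation}
It then acts on the Fock space, which has the basis
$$
|\mu\rangle=\mathsf f_{-\mu_1}\wedge\mathsf f_{1-\mu_2}\wedge\mathsf f_{2-\mu_3}\wedge\cdots.
$$

\begin{lemma}
This action descends to $\F$ along the surjection $|\mu\rangle\mapsto[S^\mu]$.
\end{lemma}

\begin{proof}
For $j\in\Z/p\Z$, let $\mathsf e_j$ send $\mathsf f_b$ to $\mathsf f_{b+1}$ if $b\equiv j$, and to zero otherwise. On the Fock space it removes the boxes of content congruent to $-j-1$. By the branching rule for Specht modules, it descends to the corresponding residue restriction operator on $\F$. So it suffices to show that the matrices (\ref{eq:fock}) lie in the Lie algebra generated by the $\mathsf e_j$.

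For $p=0$ this is clear, as they are strictly triangular with finite support. For $p>0$, the $\mathsf e_j$ generate the positive part of $\widehat{\mathfrak{sl}}_p$. Its component of height $r$ consists of the $p$-periodic matrices $\mathsf f_b\mapsto m_b\mathsf f_{b+r}$, subject to $\sum_{b\bmod p}m_b=0$ when $p\mid r$. For the matrix (\ref{eq:fock}), this sum is $\sum_{a\in\xi+\mathbb F_p}y_a$. When $p\mid r$, it is the coefficient of $z^{2r}$ in the trace of $y$ on the span of the $\mathsf b_a$, $a\in\xi+\mathbb F_p$. It vanishes because $y$ is a sum of commutators.
\end{proof}

Specht modules in the same block have the same residue content. So $\F$ is $Q_+$-graded, with $[S^\mu]$ in degree $\wt\mu$. An element of $\kk$ of degree $\al$ lowers degrees by $\al$.

\subsection{A module isomorphism}
Put
$$
\M=\Hom_{U(\kk)}(U(\n),\F),\qquad \RR=\Hom_{U(\kk)}(U(\n),\Q).
$$
These are understood in the graded sense: $\M=\bigoplus_\nu\M_\nu$, where $\M_\nu$ consists of the maps sending each $U(\n)_\gamma$ to $\F_{\nu-\gamma}$. The Lie algebra $\n$ acts by $(yf)(y')=f(y'y)$. The coproduct of $U(\n)$ makes $\RR$ a commutative algebra and $\M$ an $\RR$-module, and $\n$ acts on products by the Leibniz rule.

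Symmetrization embeds $S(\pp)$ in $U(\n)$ as a subcoalgebra, and $U(\n)=U(\kk)\otimes S(\pp)$. Hence
\begin{equation}\label{eq:free}
\RR\cong S(\pp^*),\qquad \M\cong\RR\otimes\F,
\end{equation}
where $\pp^*$ is the graded dual. If $\RR_+$ is the augmentation ideal, then restriction to $\pp$ identifies $\RR_+/\RR_+^2$ with $\pp^*$, and evaluation at $1$ identifies $\M/\RR_+\M$ with $\F$.

\begin{theorem}\label{th:main}
Let $k$ be algebraically closed of characteristic $p\neq2$, and let $\xi\in k$. The assignment $E_i\mapsto e_i$ makes $G$ an $\n$-module, and the formula
$$
\Psi(g)(y)=\varphi(yg)\qquad(g\in G,\ y\in U(\n))
$$
defines an isomorphism of $Q_+$-graded $\n$-modules
$$
\Psi:G\stackrel{\simeq}{\longrightarrow}\Hom_{U(\kk)}(U(\n),\F).
$$
\end{theorem}

At this point we do not know that the $e_i$ satisfy the relations of $\n$. So let $\mathcal T$ be the free associative algebra on the $E_i$, with all $E_i$ primitive. It acts on $G$, and the formula above defines a map $\Psi:G\to\Hom(\mathcal T,\F)$ with $\Psi e_i=E_i\Psi$. We regard $\M$ as a subspace of $\Hom(\mathcal T,\F)$. The next two lemmas compute $\Psi$ on the standard modules.

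\begin{lemma}\label{lem:PsiD}
We have $\Psi[\bar D_\mu]\in\M_{\wt\mu}$ and $\Psi[\bar D_\mu](1)=2^{\lceil N/2\rceil}[S^\mu]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $N$th exterior power of the space with basis $\mathsf v_b$, $b\in\txi+\Z$. An element $y\in\n$ of height $\ell$ acts on this space by $y\mathsf v_b=y_{\bar b}\mathsf v_{b+\ell}$, where $\bar b\in k$ is the residue of $b$. By Proposition~\ref{prop:D}(1), the map
$$
\mathsf d:\Lambda\longrightarrow G,\qquad \mathsf v_{\la_N}\wedge\dots\wedge\mathsf v_{\la_1}\longmapsto2^{-\lceil N/2\rceil}[\bar D(\la)]
$$
satisfies $\mathsf dE_i=e_i\mathsf d$. Therefore $\Psi[\bar D_\mu]$ factors through $U(\n)$.

By Proposition~\ref{prop:D}(2), the map $\varphi\mathsf d$ is the composite of the following three maps. First, kill all $\mathsf v_b$ with $b\notin\txi+1+2\Z$, and rename $\mathsf v_{\txi+1+2b}$ as $\mathsf f_b$. Second, multiply on the right by $\mathsf f_N\wedge\mathsf f_{N+1}\wedge\cdots$. Third, project from the Fock space to $\F$. Each map is $\kk$-linear, since $\kk$ preserves the parity of the positions and kills $\mathsf f_N\wedge\mathsf f_{N+1}\wedge\cdots$. Hence $\Psi[\bar D_\mu]$ is $U(\kk)$-linear and has the stated value at $1$. Finally, $\varphi$ preserves the weight of each $[\bar D(\la)]$, which gives the stated degree.
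\end{proof}

\begin{lemma}\label{lem:PsiI}
There are elements $\vartheta_{a,\ell}\in\RR$ of degree $\al_{q(a)}+\dots+\al_{q(a+\ell-1)}$ such that
$$
\Psi(I_{a,\ell}\,g)=\vartheta_{a,\ell}\,\Psi(g)\qquad(g\in G).
$$
Those with $\ell$ odd generate the algebra $\RR$.
\end{lemma}

\begin{proof}
Let $\n$ act on the finitely supported matrices over $\Q[z^{\pm1}]$ by
$$
y\cdot X=yX-(-1)^{\hgt y}Xy.
$$
Let $X_{a,\ell}$ be the matrix which sends $\mathsf b_{a+\ell}$ to $z^{-\ell}\mathsf b_a$ and kills the other basis vectors. For $y\in U(\n)$, define $\vartheta_{a,\ell}(y)$ to be the constant term of $\tr(y\cdot X_{a,\ell})$. The subalgebra $\kk$ acts by commutators, which have trace zero. So $\vartheta_{a,\ell}\in\RR$.

We have $\vartheta_{a,0}=1$. For $\ell\geq1$ we have $\vartheta_{a,\ell}(1)=0$, and computing $E_iX_{a,\ell}+X_{a,\ell}E_i$ gives
$$
E_i\vartheta_{a,\ell}=\delta_{i,q(a)}\vartheta_{a+1,\ell-1}+\delta_{i,q(a+\ell-1)}\vartheta_{a,\ell-1}.
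$$
This shows that $\vartheta_{a,\ell}$ has the stated degree. By Lemma~\ref{lem:mackey} and the Leibniz rule, the families $\Psi(I_{a,\ell}\,g)$ and $\vartheta_{a,\ell}\Psi(g)$ obey the same recursion under the $E_i$. By (\ref{eq:phiI}), they agree at $1\in\mathcal T$. So they agree on every word in the $E_i$, by induction on its length.

If $\ell$ is odd and $y\in\pp$ has height $\ell$, then $\vartheta_{a,\ell}(y)=2y_a$. These linear forms separate the points of $\pp$. So they span $\pp^*=\RR_+/\RR_+^2$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:PsiD} and \ref{lem:PsiI}, $\Psi$ sends every standard module of weight $\nu$ into $\M_\nu$. By Theorem~\ref{th:span}, $\Psi(G_\nu)\subset\M_\nu$ for all $\nu$.

We prove that $\Psi$ is injective on $G_n$ by induction on $n$. If $\Psi(g)=0$, then $\Psi(e_ig)=0$, so $e_ig=0$ for all $i$. Also $\varphi(g)=\Psi(g)(1)=0$. Lemma~\ref{lem:detect} gives $g=0$.

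By Lemma~\ref{lem:PsiI}, the image of $\Psi$ is a graded $\RR$-submodule of $\M$. By Lemma~\ref{lem:PsiD}, it maps onto $\M/\RR_+\M=\F$. The graded Nakayama lemma shows that it is all of $\M$. Since $\Psi$ is bijective and $\Psi e_i=E_i\Psi$, the $e_i$ satisfy the relations of $\n$.
\end{proof}

\subsection{The simple modules of type $B_n$}

\begin{corollary}\label{cor:B}
The numbers $N_\nu$ of simple modules are given by (\ref{eq:count}). Moreover, choose a set $\Sigma$ of pairs $(a,\ell)$, with $\ell$ odd, such that the corresponding matrix entries form a basis of $\pp^*$. Then the standard modules attached to a multiset of elements of $\Sigma$ and a $p$-regular partition $\mu$ form a basis of $G$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:main} and (\ref{eq:free}). For the second, the $\vartheta_{a,\ell}$ with $(a,\ell)\in\Sigma$ are free generators of the polynomial algebra $\RR$, and the $\Psi[\bar D_\mu]$ with $\mu$ $p$-regular form an $\RR$-basis of $\M$.
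\end{proof}

\begin{example}\label{ex:adm}
Let $p>0$, and let $J=q(a+\mathbb F_p)$, where $a\notin\mathbb F_p$ and $q(\xi)\notin J$. The $\al_i$ with $i\in J$ are the simple roots of $\widehat{\mathfrak{sl}}_p$. Let $\rho$ be its Weyl vector. We claim that for $\nu$ supported on $J$,
$$
N_\nu=\dim L(-\rho/2)_{-\rho/2-\nu},
$$
where $L(-\rho/2)$ is the simple highest weight module, which is admissible of level $-p/2$.

Indeed, the integral roots for $-\rho/2$ are those of even height. They form a root system of type $A^{(1)}_{p-1}$, whose simple roots are the sums of two adjacent $\al_i$. The weight $\rho/2$ takes the value $1$ on their coroots. By \cite{KaW}, the character of $L(-\rho/2)$ is the alternating sum of Verma characters over the integral Weyl group. The denominator identity for the integral root system turns this sum into $e^{-\rho/2}\prod_{\hgt\al\ \mathrm{odd}}(1-e^{-\al})^{-\dim\n_\al}$, the product being over the roots supported on $J$. Only $\mu=\emptyset$ contributes to (\ref{eq:count}) for such $\nu$, so the claim follows.
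\end{example}

\subsection{The simple modules of type $D_n$}
Let $\xi=0$. Then $\aH_n$ has an involution $\omega$ which sends $s_n$ to $-s_n$ and fixes $\aA_n$. Its fixed subalgebra is generated by $\aA_n$ and $s_n'=s_ns_{n-1}s_n$, and we have
$$
s_n'x_n+x_{n-1}s_n'=-(1+c_{n-1}c_n).
$$
By the PBW theorem, this subalgebra is the affine Hecke-Clifford algebra $\aH^{\mathfrak c}_{D_n}$ of \cite{KW} with $u=1$. Conjugation by $s_n$ induces the diagram involution $\sigma$ of \cite[Proposition 3.7]{KW}.

Let $\mu\mapsto\mu^*$ be the Mullineux involution on $p$-regular partitions, which describes the tensor product of a simple $kS_m$-module with the sign character. For $p=0$ it is the transposition.

\begin{theorem}\label{th:D}
Let $\nu$ have height $n\geq4$. The number of $\sigma$-orbits of simple $\aH^{\mathfrak c}_{D_n}$-modules of weight $\nu$ is the coefficient of $e^\nu$ in
$$
\frac12\Big(\sum_\mu e^{\wt\mu}+\sum_{\mu=\mu^*}(-1)^{|\mu|}e^{\wt\mu}\Big)\prod_{\hgt\al\ \mathrm{odd}}(1-e^\al)^{-\dim\n_\al}.
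$$
Here $\mu$ runs over $p$-regular partitions, and $\wt\mu$ is taken with $\xi=0$.
\end{theorem}

\begin{proof}
The two composites of induction and restriction between $\aH^{\mathfrak c}_{D_n}$ and $\aH_n$ act on the Grothendieck groups as $1+\sigma$ and $1+\omega$. So the required number is the dimension of the space of $\omega$-invariants in $G_\nu$, which is $\frac12(N_\nu+\tr(\omega,G_\nu))$.

The involution $\omega$ commutes with all $I_{a,\ell}$. So it acts $\RR$-linearly on $G\cong\M$. We have $\omega(w_\kappa)=(-1)^{l(\kappa)}w_\kappa$, while the sign of a permutation of cycle type $\kappa$ is $(-1)^{|\kappa|-l(\kappa)}$. Hence $\omega$ acts on $\F_m\subset\M/\RR_+\M$ as $(-1)^m$ times the tensor product with the sign character. An $\omega$-stable graded complement to $\RR_+\M$ gives an $\omega$-equivariant isomorphism $\M\cong\RR\otimes\F$. It remains to compute the trace on $\F$ in the basis of simple modules, which gives the second sum.
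\end{proof}

\section{A modular branching rule}\label{sec:branch}

\subsection{The operators $\tilde f_i$}
Fix $i\neq0$. Let $J_i$ be the $2$-dimensional simple $\aA_1$-module on which $x_1$ acts as $\sqrt i$ on the even part and as $-\sqrt i$ on the odd part. Its twist in Lemma~\ref{lem:mackey} is $\Pi J_i$. If $q(a)=i$, then $[J_i\times M]=I_{a,1}[M]$, and that lemma gives
\begin{equation}\label{eq:heis}
e_iI_{a,1}-I_{a,1}e_i=2.
\end{equation}
For a nonzero module $M$, put $\varepsilon_i(M)=\max\{m\mid e_i^m[M]\neq0\}$.

The following theorem is modeled on results of \cite{GV, BK}. Their multiplicity one argument is not available here, because of the number $2$ in (\ref{eq:heis}). We use the parity of composition factors in its place.

\begin{theorem}\label{th:branch}
Let $i\neq0$.
\begin{enumerate}
\item If $M$ is simple, then $J_i\times M$ has only one simple quotient $\tilde f_iM$, up to isomorphism and parity change. We have $\varepsilon_i(\tilde f_iM)=\varepsilon_i(M)+1$.
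\item Let $L$ be simple, and put $m=\varepsilon_i(L)$. Then $e_i^m[L]$ is a positive multiple of the class of a simple module $L^0$, and $L=\tilde f_i^{\,m}L^0$. If $m>0$, every simple submodule of $\Delta_iL$ is isomorphic to $J_i\boxtimes\tilde f_i^{\,m-1}L^0$, up to parity change.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $V=J_i\boxtimes M$, $X=J_i\times M$, $m=\varepsilon_i(M)+1$ and $y=x_1^2-i$. Every simple quotient $L$ of $X$ contains $V$, so $\varepsilon_i(L)\geq m$. By (\ref{eq:heis}) we have $\varepsilon_i(X)=m$, and hence $\varepsilon_i(L)=m$.

Let $P$ be the exact functor which takes the simultaneous generalized $i$-eigenspace of $x_1^2,\dots,x_m^2$. By (\ref{eq:heis}) we have $e_i^m[X]=2m\,e_i^{m-1}[M]$, so
\begin{equation}\label{eq:dim}
\dim PX=2m\dim PV.
\end{equation}
Let $Y$ be the $\aA_m$-module induced from the $\aA_1\otimes\aA_{m-1}$-module $PV$. It has dimension $m\dim PV$. Applying Proposition~\ref{prop:A}(2) to its composition factors, we see that the kernel of $y$ on $Y$ is exactly $PV$. Since $y$ is nilpotent, every nonzero submodule of $Y$ meets $PV$. So the natural map $Y\to PL$ is injective for every simple quotient $L$ of $X$.

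Suppose that $X$ has two simple quotients $L_1,L_2$ which are not isomorphic up to parity change. Then there is an even surjection $X\to L_1\oplus L_2$. By (\ref{eq:dim}), both maps $Y\to PL_j$ are bijective, and $P$ kills the kernel of the surjection.

The element $y$ acts on $\Delta_iL_j$ as an even nilpotent endomorphism over $\aA_1\otimes\aH_{n-1}$. So each composition factor of $\Delta_iL_j$ is evenly isomorphic to a composition factor of $\ker y$. Now $V\subset\ker y$, and $P(\ker y)=PV$ because $PL_j\cong Y$. It follows that every composition factor of $\Delta_iX$ which is not killed by $P$ is evenly isomorphic to $V$. On the other hand, $\Pi V$ is such a factor by Lemma~\ref{lem:mackey}. This is a contradiction, unless $M$ is evenly isomorphic to $\Pi M$.

In the remaining case, tensor all the algebras with the Clifford algebra $\mathcal C_1$. Then $M$ extends to a simple module $M'$ over $\aH_{n-1}\otimes\mathcal C_1$ which is not evenly isomorphic to $\Pi M'$. The argument above applies to $X'=J_i\times M'$. The functor $-\boxtimes\,\mathcal C_1$ sends $X$ to $X'\oplus\Pi X'$, and it sends distinct simple modules to semisimple modules without common constituents. So the uniqueness for $X'$ implies the uniqueness for $X$.

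(2) We use induction on $m$, the case $m=0$ being trivial. A simple submodule of $\Delta_iL$ has the form $J_i\boxtimes M$ with $M$ simple. By Frobenius reciprocity and (1), $L=\tilde f_iM$ and $\varepsilon_i(M)=m-1$. By induction, $M=\tilde f_i^{\,m-1}L^0$ for a simple module $L^0$ with $e_i[L^0]=0$. So $L$ is a quotient of a module with class $I_{a,1}^m[L^0]$. By (\ref{eq:heis}),
$$
e_i^mI_{a,1}^m[L^0]=2^mm!\,[L^0].
$$
Hence $e_i^m[L]$ is a positive multiple of $[L^0]$. Thus $L^0$, and with it $M$, is determined by $L$.
\end{proof}

\begin{remark}
The hypothesis $i\neq0$ is necessary. For $\xi=0$, formula (\ref{eq:count}) gives one simple module of weight $\al_0$, but two of weight $2\al_0$.
\end{remark}

\subsection{A parametrization of the simple modules}
Let $\nu$ be a nonzero weight which does not involve $\al_0$. Choose a sequence $i_1,i_2,\dots$ in its support, in which every element of the support occurs infinitely often. The \emph{string} of a nonzero $f\in\M_\nu$ is the sequence $(m_1,m_2,\dots)$, where $m_r$ is successively chosen as large as possible subject to $E_{i_r}^{m_r}\cdots E_{i_1}^{m_1}f\neq0$. The set of strings depends only on the coinduced module $\M$.

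\begin{corollary}
Sending $L$ to the string of $\Psi[L]$ is a bijection from the set of simple modules of weight $\nu$ onto the set of strings of the nonzero elements of $\M_\nu$.
\end{corollary}

\begin{proof}
Let $L$ have the string $(m_1,m_2,\dots)$. By Theorem~\ref{th:branch}(2), $L$ is obtained by applying $\tilde f_{i_1}^{\,m_1}\tilde f_{i_2}^{\,m_2}\cdots$ to the simple $\aH_0$-module. So the map is injective. The same theorem shows that $e_i^m$ sends distinct simple modules with $\varepsilon_i=m$ to positive multiples of distinct simple modules. Hence the string of a nonzero linear combination of the $\Psi[L]$ is the lexicographically largest string among its terms. By Theorem~\ref{th:main}, the $\Psi[L]$ span $\M_\nu$, so the map is surjective.
\end{proof}

\end{document}
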